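\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{A short proof that the $\Theta_5$-graph is a spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $\Theta$-graph with five cones is a geometric
spanner. The proof is an induction on the norm whose unit ball is a regular
decagon, which turns the inductive step into a few linear inequalities. It
bounds the spanning ratio by $3+\sqrt5 \approx 5.236$. This implies the bound
of $\sqrt{50+22\sqrt5} \approx 9.960$ by Bose, Morin, van Renssen, and
Verdonschot, and improves the bound of $5.70$ by Bose, Hill, and Ooms.
\end{abstract}

\section{Introduction}

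A graph on a set of points in the plane is a \emph{$t$-spanner} if any two
vertices $u$ and $w$ are joined by a path of Euclidean length at most
$t \cdot |uw|$. The least such $t$ is its \emph{spanning ratio}. The
$\Theta_k$-graph, due to Clarkson~\cite{clarkson} and Keil~\cite{keil}, joins
each point to one nearby point in each of $k$ cones. Its spanning ratio is
bounded by a constant for $k \geq 7$~\cite{ruppert}, for
$k = 6$~\cite{bonichon}, and for $k = 4$~\cite{barba}.

The case $k=5$ was the last to be settled. Ruppert and Seidel~\cite{ruppert}
announced, without details, that a bound near $10$ can be obtained by
extending a path from both of its ends. The first published proof is by Bose,
Morin, van Renssen, and Verdonschot~\cite{bmrv}, who showed that the spanning
ratio is at most $\sqrt{50+22\sqrt5} \approx 9.960$. This theorem is the first
main result of Verdonschot's thesis~\cite[Chapter~3]{thesis}, and it is the
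one we reprove here. The proof uses induction on the size of a canonical
triangle. It has ten cases, most of which are handled by sliding points into a
worst-case position. Bose, Hill, and Ooms~\cite{bho} later used induction on
the Euclidean distance to obtain $5.70$, the best bound that we are aware of.
Their argument has eight cases, supported by several trigonometric lemmas. It
first gives $6.16$, and a further analysis of the last case gives $5.70$.

Both proofs build a path from $u$ to $w$ in one of three ways: take an edge
out of $u$, take an edge out of $w$, or take both, and then close the
remaining gap by induction. We keep this framework, in the form of three
alternative inequalities given in~\cite{bho}. What we change is the measure of
progress. A pair of vertices has two canonical triangles, and we use the
height of the \emph{taller} one. This quantity is a norm, given by the maximum
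of ten linear functions, so it can be bounded one function at a time. A
symmetry halves the work, and each of the five remaining functions takes one
line. Polygonal norms, together with linear inequalities that record the
failure of candidate paths, were also used by Bose, De~Carufel, Hill, and
Stuart~\cite{directed} for the directed $\Theta_6$-graph.

Our proof does not rely on any earlier result. It also needs neither general
position nor a separate proof of connectivity.

\section{Preliminaries}

\paragraph{The graph.}
Let $P$ be a finite set of points in the plane. We split the plane around each
$u \in P$ into five cones of angle $2\pi/5$, one of which is bisected by the
upward ray from $u$. Each boundary ray belongs to one of its two cones. In
every cone that contains other points of $P$, the vertex $u$ \emph{selects}
one whose orthogonal projection on the bisector is nearest to $u$, with ties
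broken arbitrarily. The \emph{$\Theta_5$-graph} has an undirected edge between
each vertex and every vertex it selects. We write $\delta(u,w)$ for the length
of a shortest path between $u$ and $w$, which is infinite if there is no path.

\paragraph{The norm.}
Let $e_j$ be the unit vector at a clockwise angle of $j\pi/5$ from the upward
direction, with indices taken modulo $10$. For a vector $x$ with Euclidean
length $|x|$, we define
\[
  x_j ~=~ x \cdot e_j \qquad\text{and}\qquad \norm{x} ~=~ \max_j x_j
\]
(see Figure~\ref{fig:setup}a). Note that $x_{j+5} = -x_j$, and that
$0 < \norm{x} \leq |x|$ for $x \neq 0$. Furthermore, $\norm{x} = x_j$ exactly
when $x$ makes an angle of at most $\pi/10$ with $e_j$.

Let $W_j$ be the wedge of vectors that make an angle of at most $\pi/5$ with
$e_j$. The closures of the five cones of $u$ are the sets $u + W_j$ with $j$
even. The wedges with an odd index are the reversed cones, as $W_{j+5} = -W_j$.

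\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45,>=stealth]
  \fill[gray!25] (0,0) -- (126:1) -- (108:1.051) -- (72:1.051)
                 -- (54:1) -- cycle;
  \foreach \j in {0,...,9} {
    \draw ({108-36*\j}:1.051) -- ({72-36*\j}:1.051);
    \draw[->] (0,0) -- ({90-36*\j}:1);
    \node at ({90-36*\j}:1.22) {$e_{\j}$};
  }
  \node at (0,-1.65) {(a)};
\end{tikzpicture}
\hspace{4em}
\begin{tikzpicture}[scale=2.7]
  \draw[gray] (0,0) -- (-0.727,1) -- (0.727,1) -- cycle;
  \draw[gray] (0.325,1) -- (0.325,-0.236) -- (-0.851,0.618) -- cycle;
  \draw[thick] (0,0) -- (-0.58,0.92);
  \draw[thick] (0.325,1) -- (-0.66,0.58);
  \draw[thick,dashed] (-0.58,0.92) -- (-0.66,0.58);
  \fill (0,0) circle (0.018) node[below left] {$u$};
  \fill (0.325,1) circle (0.018) node[above] {$w$};
  \fill (-0.58,0.92) circle (0.018) node[right] {$v_u$};
  \fill (-0.66,0.58) circle (0.018) node[below right] {$v_w$};
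  \node at (0,-0.45) {(b)};
\end{tikzpicture}
\caption{(a) The unit ball of the norm, with its part in $W_0$ shaded.
(b) The canonical triangles of $u$ and $w$: each is the cone of one vertex
that contains the other, cut off at the other vertex, perpendicular to the
bisector. If neither selected edge makes enough progress, then $v_u$ and $v_w$
are close together.}
\label{fig:setup}
\end{figure}

\paragraph{Trigonometry.}
All our constants can be expressed in terms of
$g = (\sqrt5-1)/2 \approx 0.618$. We have $\cos\frac{\pi}{5} = \frac{1}{2g}$
and $\cos\frac{2\pi}{5} = \frac{g}{2}$. From $g + g^2 = 1$, we get
\[
  g^3 ~=~ g - g^2 ~=~ 1 - 2g^2,
\]
where $g^2 \approx 0.382$ and $g^3 \approx 0.236$. The following observation
contains all the trigonometry we need.

\begin{observation}\label{obs:trig}
Let $x$ be a non-zero vector.
\begin{enumerate}
\item[(a)] If $x \in W_j$, then $|x| \leq 2g\,x_j$, \
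  $x_{j\pm1} \geq g^2 x_j$, \ $x_{j\pm2} \leq x_j$, \ and \
  $x_{j\pm3} \leq g^2 x_j$.
\item[(b)] If $\norm{x} = x_j$, then $x_{j\pm1} \geq g\,x_j$ \ and \
  $x_{j\pm2} \geq 0$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $\alpha$ be the signed clockwise angle from $e_j$ to $x$. Then
$|\alpha| \leq \beta$, with $\beta = \pi/5$ in (a) and $\beta = \pi/10$ in
(b). Thus $|x| \leq x_j/\cos\beta$. Since
$x_{j\pm k}/x_j = \cos\frac{k\pi}{5} \pm \tan\alpha\,\sin\frac{k\pi}{5}$, we
also have, for $1 \leq k \leq 3$,
\[
  \frac{\cos(k\pi/5+\beta)}{\cos\beta} ~\leq~ \frac{x_{j\pm k}}{x_j}
  ~\leq~ \frac{\cos(k\pi/5-\beta)}{\cos\beta}.
\]
The stated bounds follow from $\cos\frac{2\pi}{5}/\cos\frac{\pi}{5} = g^2$ and
$\cos\frac{3\pi}{10}/\cos\frac{\pi}{10}
 = \sin\frac{\pi}{5}/\sin\frac{2\pi}{5} = g$.
\end{proof}

\section{Spanning ratio}

Suppose that we want to connect $u$ to $w$. Let $v_u$ be the vertex that $u$
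selects in its cone containing $w$, and let $v_w$ be the vertex that $w$
selects in its cone containing $u$. Intuitively, each of the edges $(u,v_u)$
and $(w,v_w)$ makes good progress, unless it veers far off to one particular
side of $uw$. This side is the same for both edges, so if both fail, their
endpoints are close to each other (see Figure~\ref{fig:setup}b). The next
lemma makes this precise. We will apply it with $x = w-u$, $y = v_u-u$, and
$z = w-v_w$.

\begin{lemma}\label{lem:progress}
Let $x \in W_0 \cap W_1$, $y \in W_0$, and $z \in W_1$ be non-zero vectors
with $y_0 \leq x_0$ and $z_1 \leq x_1$. Then at least one of the following
holds:
\begin{align}
  \norm{x-y}   ~&\leq~ \norm{x} - g^3 y_0,       \tag{A}\label{eq:A}\\
  \norm{x-z}   ~&\leq~ \norm{x} - g^3 z_1,       \tag{B}\label{eq:B}\\
  \norm{x-y-z} ~&\leq~ \norm{x} - g^3 (y_0+z_1). \tag{C}\label{eq:C}
\end{align}
\end{lemma}

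\begin{proof}
We scale the vectors so that $\norm{x} = 1$. Then $0 < y_0, z_1 \leq 1$.
Suppose that \eqref{eq:A} and \eqref{eq:B} both fail, and let $q = x-y-z$. To
prove \eqref{eq:C}, we need to show that for every $j$,
\begin{equation}\label{eq:goal}
  q_j ~\leq~ 1 - g^3(y_0+z_1).
\end{equation}
It suffices to derive \eqref{eq:goal} for $j = 6,7,8,9,0$ from the failure of
\eqref{eq:A}. Indeed, the reflection that maps each $e_j$ to $e_{1-j}$
exchanges the roles of $y$ and $z$, so the failure of \eqref{eq:B} then gives
\eqref{eq:goal} for $j = 5,4,3,2,1$.

We first determine the direction of $r = x-y$. Since $r_0 \geq 0$, we have
$\norm{r} = r_j$ for some $j \in \{-2,-1,0,1,2\}$. By
Observation~\ref{obs:trig}(a), applied to $y \in W_0$ and $x \in W_1$,
\begin{align*}
  r_j    ~&=~ x_j - y_j ~\leq~ 1 - g^2 y_0
          \qquad\text{for } j \in \{-1,0,1\},\\
  r_{-2} ~&=~ x_{-2} + y_3 ~\leq~ g^2 x_1 + g^2 y_0 ~\leq~ 2g^2 ~=~ 1 - g^3.
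\end{align*}
Both bounds are at most $1 - g^3 y_0$. As \eqref{eq:A} fails, this leaves only
\[
  \norm{r} ~=~ r_2 ~>~ 1 - g^3 y_0 ~\geq~ 2g^2.
\]
Observation~\ref{obs:trig}(b) now tells us that $r_1, r_3 \geq 2g^3$ and
$r_4 \geq 0$.

Next, Observation~\ref{obs:trig}(a), applied to $z \in W_1$, gives
$z_2 \leq |z| \leq 2g$, $z_3 \leq 1$, and $z_4 \leq g^2$. Since $q = r - z$,
we obtain
\begin{align*}
  q_6 ~&=~ z_1 - r_1 ~\leq~ 1 - 2g^3,\\
  q_7 ~&=~ z_2 - r_2 ~\leq~ 2g - 2g^2 ~=~ 2g^3,\\
  q_8 ~&=~ z_3 - r_3 ~\leq~ 1 - 2g^3,\\
  q_9 ~&=~ z_4 - r_4 ~\leq~ g^2.
\end{align*}
As $g^2 < 2g^3 < \frac12 < 1 - 2g^3 \leq 1 - g^3(y_0+z_1)$, these four
coordinates satisfy \eqref{eq:goal}. So does the last one, because
$z_0 \geq g^2 z_1$ implies that
\[
  q_0 ~=~ x_0 - y_0 - z_0 ~\leq~ 1 - y_0 - g^2 z_1
      ~\leq~ 1 - g^3(y_0+z_1). \qedhere
\]
\end{proof}

In each of the three alternatives, the norm drops by at least a fixed fraction
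of the length of the edges used. This lets us pay for a path inductively.

\begin{lemma}\label{lem:path}
Any two vertices $u$ and $w$ of the $\Theta_5$-graph satisfy
$\delta(u,w) \leq c \cdot \norm{w-u}$, where $c = 2/g^2 = 3+\sqrt5$.
\end{lemma}

\begin{proof}
We use induction on $\norm{w-u}$, which takes only finitely many values. In
the base case, $u = w$ and both sides are zero. So let $u \neq w$, and define
$v_u$, $v_w$, $x$, $y$, and $z$ as at the start of this section. We allow
$v_u = w$, $v_w = u$, and $v_u = v_w$.

By the choice of $v_u$, there is an even index $i$ with $x, y \in W_i$ and
$y_i \leq x_i$. Similarly, $-x$ and $-z$ lie in a common wedge of even index,
so the choice of $v_w$ gives an odd index $j$ with $x, z \in W_j$ and
$z_j \leq x_j$. Since $x$ lies in both $W_i$ and $W_j$, the angle between
$e_i$ and $e_j$ is at most $2\pi/5$, and by parity $j = i \pm 1$. After
applying a symmetry of the decagon to $x$, $y$, and $z$, which preserves both
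norms, we may assume that $i = 0$ and $j = 1$. Thus Lemma~\ref{lem:progress}
applies, and by Observation~\ref{obs:trig}(a),
\[
  |uv_u| ~\leq~ 2g\,y_0 ~=~ c\,g^3 y_0
  \qquad\text{and}\qquad
  |v_w w| ~\leq~ 2g\,z_1 ~=~ c\,g^3 z_1.
\]
Note that $x-y = w-v_u$, $x-z = v_w-u$, and $x-y-z = v_w-v_u$. As $y_0$ and
$z_1$ are positive, whichever alternative of Lemma~\ref{lem:progress} holds
gives us a pair of vertices of strictly smaller norm, to which the inductive
hypothesis applies. We extend its path with one or both selected edges:
\begin{alignat*}{2}
  \text{\eqref{eq:A}:}\quad
  \delta(u,w) ~&\leq~ |uv_u| + \delta(v_u,w)
    &&~\leq~ c\,\big(g^3 y_0 + \norm{x-y}\big),\\
  \text{\eqref{eq:B}:}\quad
  \delta(u,w) ~&\leq~ \delta(u,v_w) + |v_w w|
    &&~\leq~ c\,\big(g^3 z_1 + \norm{x-z}\big),\\
  \text{\eqref{eq:C}:}\quad
  \delta(u,w) ~&\leq~ |uv_u| + \delta(v_u,v_w) + |v_w w|
    &&~\leq~ c\,\big(g^3 (y_0+z_1) + \norm{x-y-z}\big).
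\end{alignat*}
In each case, the right-hand side is at most $c \cdot \norm{x}$.
\end{proof}

All that remains is to return to the Euclidean distance.

\begin{theorem}
For every finite set of points in the plane, the spanning ratio of the
$\Theta_5$-graph is at most $3+\sqrt5 \approx 5.236$. In particular, it is
less than $\sqrt{50+22\sqrt5}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:path}, any two vertices $u$ and $w$ satisfy
\[
  \delta(u,w) ~\leq~ (3+\sqrt5) \cdot \norm{w-u}
              ~\leq~ (3+\sqrt5) \cdot |uw|. \qedhere
\]
\end{proof}

\section{Conclusions}

Measuring distances with a decagonal norm gives a short proof that the
$\Theta_5$-graph is a spanner, and lowers the bound on its spanning ratio to
$3+\sqrt5$. The true value remains open, as the best known lower bound is
$\frac12(11\sqrt5-17) \approx 3.8$~\cite{bmrv,thesis}.

The constant $g^3$ in Lemma~\ref{lem:progress} is best possible. To see this,
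take $x_0 = x_1 = y_0 = z_1 = 1$ and $y_1 = z_0 = 1-2g^3$. Then
$\norm{x-y} = \norm{x-z} = 1-g^3$ and $\norm{x-y-z} \geq 1-2g^3$, so with a
larger constant, all three alternatives fail. However, we charge every edge as
if it ran along the boundary of its cone, and we only ever consider one edge
at each end of the path. Refining either of these choices might narrow the
gap.

\end{document}
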